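\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,cite}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A density approach to multi-bubble solutions of an exponential biharmonic Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of J.~Chen, W.~Chen and S.~Deng on the problem
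\[
\Delta^2u+u=0\quad\text{in }\Omega\subset\R^4,\qquad
\partial_\nu u=0,\quad \partial_\nu\Delta u=-\eps he^{24\pi^2u}\quad\text{on }\partial\Omega .
\]
Each $C^1$-stable critical set of an interaction function $\F_m$ produces solutions with $m$ boundary bubbles. At a nondegenerate critical point $\xi^*$ the solution is locally unique, is nondegenerate, and has Morse index $m+\ind(-D^2\F_m(\xi^*))$. We take the boundary density $\eps he^{24\pi^2u}$ as the unknown and reduce its free energy. One min--max estimate then gives the whole linear theory, and the $C^2$ expansion of the reduced energy follows by differentiating under an integral sign. Only the principal symbol of the boundary operator is used.

\medskip\noindent
\emph{\bfseries Keywords:} Biharmonic equation, boundary concentration, free energy, local uniqueness, Morse index

\medskip\noindent
\emph{\bfseries 2020 Mathematics Subject Classification:} 35J30, 35B33, 35B40, 35P30
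\end{abstract}

\section{Introduction}

Consider, for a small parameter $\eps>0$, the problem
\begin{equation}\label{pb}
\begin{cases}
\Delta^2u+u=0&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }M,\\
\partial_\nu\Delta u=-\eps he^{\beta u}&\text{on }M,
\end{cases}
\qquad \beta=24\pi^2 .
\end{equation}
Here $\Omega\subset\R^4$ is a bounded domain with smooth boundary $M$ and outer unit normal $\nu$, and the weight $h\in C^3(M)$ is positive. Solutions are the critical points of
\[
J_\eps(u)=\frac12(u,u)_{\mathcal H}-\frac\eps\beta\int_Mhe^{\beta u}\,d\sigma,
\qquad (u,v)_{\mathcal H}=\int_\Omega(\Delta u\,\Delta v+uv)\,dx,
\]
in the Hilbert space $\mathcal H=\{u\in H^2(\Omega):\partial_\nu u=0\text{ on }M\}$.

For the planar Liouville equation, concentrating solutions were built by Baraket and Pacard~\cite{BP}, del Pino et al.~\cite{DKM} and Esposito et al.~\cite{EGP}. D\'avila et al.~\cite{DDM} treated exponential Neumann data, and Cozzi and Fern\'andez~\cite{CF} the half-Laplacian. Morse indices were studied by Gladiali et al.~\cite{GGOS}. Local uniqueness for mean field equations is due to Bartolucci et al.~\cite{BJLY}, with a shorter proof by Wu and Zou~\cite{WZ}.

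In dimension four, interior bubbles were constructed in~\cite{BDOP,CMM}, and a Choquard version is analyzed in~\cite{CD}. Problem~\eqref{pb} was settled by J.~Chen, W.~Chen and S.~Deng~\cite{CCD}, who obtained existence, local uniqueness, nondegeneracy and the Morse index. Our purpose is to prove their theorems by a much shorter argument, which relies on no lemma of~\cite{CCD}.

The statements need some notation. Let $\mathcal Ef\in\mathcal H$ be the solution of $\Delta^2u+u=0$ with trace $f\in H^{3/2}(M)$, and put $\mathcal Pf=-\partial_\nu\Delta\mathcal Ef$. We write $G$ both for $\mathcal P^{-1}$ and for its kernel. Let $d(x,y)$ be symmetric, positive off the diagonal, and equal to the geodesic distance near the diagonal, with $d^2$ smooth. Set
\[
H(x,y)=G(x,y)+\frac1{4\pi^2}\log d(x,y),\qquad r(x)=H(x,x).
\]
On the space $\mathcal M_m$ of $m$-tuples $\xi=(\xi_1,\dots,\xi_m)$ of distinct points of $M$, define
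\[
\mathcal R_i(\xi)=r(\xi_i)+\sum_{j\ne i}G(\xi_i,\xi_j),\qquad
\F_m(\xi)=\frac12\sum_i\mathcal R_i(\xi)+\frac1\beta\sum_i\log h(\xi_i).
\]
A compact set $K$ is a \emph{$C^1$-stable critical set} of $\F_m$ if there is an open set $D\Subset\mathcal M_m$ with the following properties: $K\subset D$ is the set of critical points of $\F_m$ in $\overline D$, and all functions close enough to $\F_m$ in $C^1(\overline D)$ have a critical point in $D$.

All configurations will lie in a fixed open set $\mathcal O\Subset\mathcal M_m$. Take $r_0>0$ so small that $8r_0$ is below the injectivity radius and, for $\xi\in\mathcal O$, the balls $B_{4r_0}(\xi_i)$ are disjoint and $d$ is the geodesic distance on each of them. Let $0\le\chi\le1$ be a smooth function equal to $1$ on $[0,r_0]$ and to $0$ on $[2r_0,\infty)$. The bubble and its scales are
\begin{equation}\label{scales}
q(y)=(1+a^2|y|^2)^{-3},\quad a=(\pi/2)^{2/3},\qquad
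\delta_i=a^2\eps^{1/3}h(\xi_i)^{1/3}e^{8\pi^2\mathcal R_i(\xi)} .
\end{equation}
Let $q_i$ be the multiple of $\chi(d(\cdot,\xi_i))\,q(d(\cdot,\xi_i)/\delta_i)$ whose integral over $M$ is one. The approximate boundary value is
\[
V_\xi=\sum_{i=1}^mW_{\delta_i,\xi_i},\qquad W_{\delta_i,\xi_i}=Gq_i .
\]

\begin{theorem}\label{exist}
Suppose that $K$ is a $C^1$-stable critical set of $\F_m$, where $m\ge1$. For every small $\eps>0$ there are $\xi_\eps\in\mathcal M_m$ and a solution $u_\eps=\mathcal E(V_{\xi_\eps}+\phi_\eps)$ of \eqref{pb} such that
\[
\dist(\xi_\eps,K)\to0,\qquad \delta_i\asymp\eps^{1/3},\qquad
\|\phi_\eps\|_{L^\infty(M)}+\|\phi_\eps\|_{H^{3/2}(M)}\le C\eps^{1/3}|\log\eps|^5 .
\]
If $\xi_\eps\to\xi^*$ along a sequence, then $\eps he^{\beta u_\eps}d\sigma$ converges weakly along it to the sum of the unit masses at $\xi_1^*,\dots,\xi_m^*$. One may take $K=\{\xi^*\}$ for any nondegenerate critical point $\xi^*$.
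\end{theorem}

\begin{corollary}\label{minimum}
Solutions of this form exist for each $m\ge1$ and all small $\eps$, with centers satisfying $\F_m(\xi_\eps)\to\min\F_m$.
\end{corollary}

In the next two theorems, $\xi^*$ is a nondegenerate critical point of $\F_m$, and $u_\eps$ is the solution constructed for $K=\{\xi^*\}$.

\begin{theorem}\label{unique}
There is a neighborhood $\Omega_\star$ of $\xi^*$ such that, for small $\eps$, the only solution $\tilde u$ of \eqref{pb} with
\begin{equation}\label{class}
\|\tilde u-V_\xi\|_{L^\infty(M)}\le|\log\eps|^{-7}\quad\text{for some }\xi\in\Omega_\star
\end{equation}
is $u_\eps$. Moreover, the linearization of \eqref{pb} at $u_\eps$ has no nonzero weak solution.
\end{theorem}

\begin{theorem}\label{morse}
For small $\eps$, the Morse index of $u_\eps$ as a critical point of $J_\eps$ equals
\[
m+\ind\bigl(-D^2\F_m(\xi^*)\bigr)=4m-\ind\bigl(D^2\F_m(\xi^*)\bigr),
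\]
where $\ind$ counts negative eigenvalues with multiplicity.
\end{theorem}

These statements contain the three theorems of~\cite{CCD}. That paper assumes $h\in C^5$ and proves uniqueness with $A\eps^{1/3}|\log\eps|^2$ on the right of \eqref{class}. Its solutions lie in that smaller class, so at a nondegenerate critical point they coincide with ours. Its existence theorem asserts $\phi_\eps\to0$, and its proof gives the rate $\eps^{1/3}|\log\eps|^2$. We do not optimize the power of the logarithm. The genericity corollary of~\cite{CCD} adds to Theorem~\ref{morse} a Sard argument about $\F_m$ alone, which we do not repeat.

We now describe the proof. With $\G=\beta G$, the density $\rho=\eps he^{\beta u}$ solves
\begin{equation}\label{dens}
\log\frac\rho{\eps h}-\G\rho=0\quad\text{on }M,
\end{equation}
which is the Euler equation of the free energy
\begin{equation}\label{free}
I_\eps(\rho)=\int_M\rho\Bigl(\log\frac\rho{\eps h}-1\Bigr)d\sigma-\frac12\int_M\rho\,\G\rho\,d\sigma .
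\end{equation}
This change of unknown shortens the two long parts of the reduction.

First, the linearization of \eqref{dens} is the identity minus a Hilbert--Schmidt operator, and that operator is close in norm to an explicit model. Testing the model on two subspaces gives both the inverse estimate and the number of negative eigenvalues (Proposition~\ref{linear}). This replaces the weighted norms, the blow-up argument by contradiction and the corrected dilation modes of~\cite[Section~3.1]{CCD}.

Second, if the density is moved by a diffeomorphism, the parameters enter \eqref{free} only through the weight and the kernel, and they do so with bounded derivatives. The gradient and Hessian of the reduced energy are then essentially integrals of these derivatives against a measure close to a sum of unit masses (Proposition~\ref{energy}). Thus we never compute the curvature term of $G$, and we need no expansion of the Lagrange multipliers.

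Several ingredients are borrowed. The approximate solution, the diffeomorphisms, and the outline of Section~\ref{s5} come from~\cite{CCD}. So does the comparison with the model operator, which appears there, in Section~5.2, only for counting the index. The functional \eqref{free} is the free energy of mean field theory~\cite{CLMP,Ki}, dual to $J_\eps$ in the sense of Toland~\cite{To}. Its conformal structure on spheres is described by Carlen and Loss~\cite{CL}. Working with the density is the idea of the vorticity method~\cite{Tu}, and the cancellation of the singularity when both variables of the kernel move is familiar for concentrated vortices; see for instance~\cite{WaZu}.

Section~\ref{s2} treats the Green kernel, the bubble and the approximate density. The reduction is carried out in Section~\ref{s3}. Theorem~\ref{exist} and Corollary~\ref{minimum} are proved in Section~\ref{s4}, and Theorems~\ref{unique} and~\ref{morse} in Section~\ref{s5}.

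We set
\[
\delta=\eps^{1/3},\qquad L=\log(1/\delta),\qquad \omega(t)=t(1+|\log t|),
\]
and always take $\eps$ small. Constants are independent of $\eps$ and of $\xi\in\mathcal O$. Integrals with no measure shown are over $M$ with respect to $d\sigma$. Multiplying $\nu$ by the three imaginary quaternion units gives a global orthonormal frame $e_1,e_2,e_3$ on $M$, and we write $\Exp_xy=\exp_x\sum_ky_ke_k(x)$. For $p=(j,l)$, the symbol $\partial_p$ is the derivative in $\xi_j$ along $e_l$. Second derivatives are taken in the corresponding normal coordinates.

\section{Preliminaries and the approximate density}\label{s2}

\subsection{The Green kernel}

By Green's formula,
\begin{equation}\label{green}
\langle\mathcal Pf,\varphi|_M\rangle=(\mathcal Ef,\varphi)_{\mathcal H}\qquad(\varphi\in\mathcal H).
\end{equation}
Hence $\mathcal P$ is symmetric and coercive on $H^{3/2}(M)$, and $G$ exists and is symmetric.

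We use the following standard facts. The Poisson operator of a uniquely solvable smooth elliptic boundary problem, followed by a differential boundary operator, is a classical pseudodifferential operator on the boundary. Its principal symbol is read from the half-space problem with frozen principal coefficients~\cite{BdM,Gr}. The inverse of an invertible elliptic operator is again classical, with the reciprocal principal symbol. Commutators with vector fields do not raise the order. Kernels are smooth off the diagonal, and their homogeneous expansions at the diagonal correspond to those of the symbols under the Fourier transform~\cite[Section~18.1]{Ho}, \cite[Chapter~7]{Ta2}. Finally, operators of order $-3$ map $L^s$ into $W^{3,s}$ for $1<s<\infty$~\cite[Chapter~XI]{Ta1}.

In our case the half-space extension has multiplier $(1+|\zeta|t)e^{-|\zeta|t}$. Applying $\partial_t(\partial_t^2-|\zeta|^2)$ at $t=0$ gives the principal symbol $2|\zeta|^3$ of $\mathcal P$. So $G$ has order $-3$, and it maps $L^2(M)$ into $C(M)$ and $L^\infty(M)$ into $C^2(M)$. In particular, the formula $u=\mathcal EG\rho$ identifies the positive continuous solutions of \eqref{dens} with the solutions of \eqref{pb} that have bounded trace.

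The Fourier transform of $-\log|y|$ in $\R^3$ is $2\pi^2|\zeta|^{-3}$ for $\zeta\ne0$. Hence the operator with kernel $-\frac1{4\pi^2}\log d$ has the same principal symbol as $G$. Therefore
\begin{equation}\label{split}
\G=-6\log d+\beta H,\qquad\text{where $H$ is the kernel of an operator of order $-4$.}
\end{equation}

\begin{lemma}\label{kernel}
\textup{(i)} The function $r$ is smooth. For $x\in M$ and distinct $y,z\in\R^3$ with $|y|,|z|\le2r_0$,
\[
\G(\Exp_xy,\Exp_xz)=-6\log|y-z|+\beta r(x)+O\bigl(\omega(|y|+|z|)\bigr).
\]
\textup{(ii)} Let $\Phi_s$ be diffeomorphisms of $M$ depending smoothly on finitely many parameters $s$, and let $\partial$ be an $s$-derivative of order one or two. Then $\partial[\G(\Phi_sx,\Phi_sy)]$ is bounded for $x\ne y$. If $d\Phi_s(x_0)$ is $\lambda(s)>0$ times an isometry for every $s$, then
\[
\partial[\G(\Phi_sx,\Phi_sy)]=\partial\bigl[\beta r(\Phi_sx_0)-6\log\lambda(s)\bigr]
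+O\bigl(\omega(d(x,x_0)+d(y,x_0))\bigr).
\]
The bounds are uniform if the families and their inverses are bounded in $C^\infty$.
\end{lemma}

\begin{proof}
Up to a smooth factor and a smooth summand, a kernel of order $-4$ has the local form $\int e^{i(x-y)\cdot\zeta}b(x,\zeta)\,d\zeta$, with $|\partial_x^\alpha b|\le C_\alpha(1+|\zeta|)^{-4}$. Its restriction to the diagonal is therefore smooth. It also has modulus of continuity $C\omega$, because
\[
\int_{\R^3}\min\{1,t|\zeta|\}(1+|\zeta|)^{-4}\,d\zeta\le C\omega(t).
\]

For a vector field $X$ on $M$, let $\mathsf D_X=X_x+X_y$ act on kernels. If $H$ is the kernel of $R$, then $\mathsf D_XH$ is the kernel of $[X,R]-R\circ\operatorname{div}X$, which again has order $-4$. By the chain rule, $\partial[H(\Phi_sx,\Phi_sy)]$ is a sum of kernels of the form $\mathsf D_XH$ and $\mathsf D_Y\mathsf D_XH$, evaluated at $(\Phi_sx,\Phi_sy)$. It thus has modulus of continuity $C\omega$ in $(x,y)$. The chain rule extends to the diagonal by continuity, so the value at $(x_0,x_0)$ is $\partial[r(\Phi_sx_0)]$.

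It remains to treat $\log d$ near a point $(x_0,x_0)$. In normal coordinates at $x_0$, the smooth function $d(\Phi_sx,\Phi_sy)^2$ vanishes to second order on $x=y$. Taylor's formula gives
\[
\log d(\Phi_sx,\Phi_sy)=\log|x-y|+\tfrac12\log Q\Bigl(s,x,y,\frac{x-y}{|x-y|}\Bigr),
\]
where $Q$ is smooth, is positive for small $x$ and $y$, and satisfies $Q(s,0,0,e)=|d\Phi_s(x_0)e|^2$. The singular term does not depend on $s$, and (ii) follows. Taking $\Phi_s$ to be the identity gives (i).
\end{proof}

\subsection{The model bubble}

On $L^2(q)=L^2(\R^3,q\,dy)$ define
\[
\mathscr Lf(y)=-6\int_{\R^3}\log|y-z|\,f(z)q(z)\,dz,\qquad
z_0=\frac{1-a^2|y|^2}{1+a^2|y|^2},\quad z_k=\frac{2ay_k}{1+a^2|y|^2}\quad(k=1,2,3).
\]
The operator $\mathscr L$ is self-adjoint and Hilbert--Schmidt. The next lemma is classical; compare~\cite{CL}.

\begin{lemma}\label{model}
The functions $1,2z_0,\dots,2z_3$ are orthonormal in $L^2(q)$, and
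\[
\mathscr L1=\log q+6\log a,\qquad \mathscr Lz_0=1+z_0 .
\]
If $f$ is orthogonal to these five functions, then $\langle\mathscr Lf,f\rangle\le\frac14\|f\|^2$.
\end{lemma}

\begin{proof}
The map $\theta=(z_0,\dots,z_3)$ is an inverse stereographic projection. Since $8a^3=2\pi^2$, it carries $q\,dy$ to the normalized measure of $\mathbb S^3$. This gives the orthonormality. Moreover,
\begin{equation}\label{chord}
-6\log|y-z|=-6\log|\theta(y)-\theta(z)|+\log q(y)+\log q(z)+6\log(2a).
\end{equation}
By rotation invariance, $\mathscr L1-\log q$ is constant. Its value at $0$ is $6\log a$, because $q\,dz$ is invariant under the inversion in the sphere $|az|=1$. Scaling gives
\[
-6\int_{\R^3}\log|y-z|\,t^3q(tz)\,dz=\log q(ty)+6\log(at).
\]
Differentiating at $t=1$ and using $y\cdot\nabla\log q=3(z_0-1)$, we get $\mathscr Lz_0=1+z_0$.

If $f$ has mean zero, only the first term on the right of \eqref{chord} contributes to $\langle\mathscr Lf,f\rangle$. Let $t$ be the angle between $\theta$ and $\theta'$, and put $U_n=\sin((n+1)t)/\sin t$. Then $(n+1)U_n$ is the kernel of the projection onto spherical harmonics of degree $n$. Since $2\cos nt=U_n-U_{n-2}$,
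\[
-\log|\theta-\theta'|=\sum_{n\ge1}\frac{\cos nt}n=-\frac14+\sum_{n\ge1}\frac{U_n}{n(n+2)} .
\]
So $-6\log|\theta-\theta'|$ acts in degree $n\ge1$ by the factor $6/(n(n+1)(n+2))$. This is at most $\frac14$ for $n\ge2$.
\end{proof}

\subsection{The approximate density}

For $\xi\in\mathcal O$ put
\[
\psi_i(y)=\Exp_{\xi_i}(\delta_iy),\qquad B_i=B_{r_0}(\xi_i),\qquad M_0=M\setminus\bigcup_iB_i,
\qquad \tau(y)=\min\{1,\delta L(1+|y|)\}.
\]
Since $q$ has a finite second moment, $\|\tau\|_{L^2(q)}\le C\delta L$. Define
\[
A_{ii}=\beta r(\xi_i)-6\log\delta_i,\qquad A_{ij}=\G(\xi_i,\xi_j)\quad(i\ne j),\qquad
b_i=\log\bigl(\eps h(\xi_i)\delta_i^3\bigr).
\]
Then $A=6L\,I+O(1)$, and the $\xi$-derivatives of $A$ and $b_i$ do not depend on $\eps$. The choice of scales in \eqref{scales} gives the two identities
\begin{equation}\label{balance}
b_i+\sum_jA_{ij}=-6\log a,\qquad \frac12\sum_ib_i=\beta\F_m(\xi)+m\log(a^3\eps).
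\end{equation}
We use Lemma~\ref{kernel}(i) when $i=j$, and the smoothness of $\G$ off the diagonal when $i\ne j$. For $\delta_i|y|,\delta_j|z|\le2r_0$, these give
\begin{equation}\label{blow}
\G(\psi_iy,\psi_jz)=A_{ij}-6\,\mathbf 1_{i=j}\log|y-z|+O\bigl(\tau(y)+\tau(z)\bigr).
\end{equation}

Set
\[
\bar q=\sum_iq_i,\qquad \bar\rho=\bar\rho_\xi=\eps he^{\beta V_\xi}=\eps he^{\G\bar q}.
\]
We call $\rho$ \emph{admissible at $\xi$} if $\rho=\bar\rho_\xi e^w$ with $w\in C(M)$ and $\|w\|_\infty\le L^{-5}$. For such $\rho$ we write $\langle\cdot,\cdot\rangle_\rho$ and $\|\cdot\|_\rho$ for the product and norm of $L^2(\rho)=L^2(M,\rho\,d\sigma)$. The operator $T_\rho f=\G(\rho f)$ is compact and self-adjoint on this space.

\begin{lemma}\label{approx}
On $M_0$ we have $V_\xi=O(1)$, and hence $\bar\rho\asymp\delta^3$. For $|y|<r_0/\delta_i$,
\begin{equation}\label{core}
\beta V_\xi(\psi_iy)=\log q(y)-b_i+O(\tau(y)),\qquad
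\psi_i^*(\bar\rho\,d\sigma)=e^{O(\tau(y))}q(y)\,dy .
\end{equation}
For every admissible $\rho$,
\begin{equation}\label{Tbound}
\sup_x\|\G(x,\cdot)\|_\rho\le CL,\qquad\text{so that}\qquad\|T_\rho f\|_\infty\le CL\|f\|_\rho .
\end{equation}
Finally,
\begin{equation}\label{residual}
\|1-\bar q/\bar\rho\|_{\bar\rho}\le C\delta L,\qquad \|\partial_pV_\xi\|_\infty\le CL/\delta .
\end{equation}
\end{lemma}

\begin{proof}
Each $q_j$ has mass one and is $O(\delta^3)$ outside $B_{r_0/2}(\xi_j)$. Hence $V_\xi=O(1)$ on $M_0$.

Extended by zero to $\R^3$, the measure $\psi_j^*(q_j\,d\sigma)$ is a probability measure of the form $(1+O(\tau))q\,dz$. We integrate \eqref{blow} against it and sum over $j$. For $|y|<r_0/\delta_i$,
\[
\int_{\R^3}\bigl(1+\bigl|\log|y-z|\bigr|\bigr)\tau(z)q(z)\,dz\le C\delta L\log(2+|y|)\le C\tau(y),
\]
so the result is $\beta V_\xi(\psi_iy)=\sum_jA_{ij}+\mathscr L1(y)+O(\tau(y))$. Lemma~\ref{model} and \eqref{balance} now give \eqref{core}.

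In particular, an admissible $\rho$ has bounded mass and satisfies $\rho\le C\delta^{-3}$. Splitting the integral of $\rho\log^2d(x,\cdot)$ at $d=\delta$ proves \eqref{Tbound}.

The function $1-\bar q/\bar\rho$ is $O(\tau)$ on $B_i$, and it is bounded on $M_0$, which has mass $O(\delta^3)$. This gives the first bound in \eqref{residual}. Differentiating the definition of $q_i$ gives $|\partial_p\bar q|\le C\bar\rho/\delta$, and the second bound follows from \eqref{Tbound}.
\end{proof}

For admissible $\rho$, define $\gamma_i$ by $\psi_i^*(\rho\,d\sigma)=\gamma_iq\,dy$ for $|y|<r_0/\delta_i$, and put $\gamma_i=0$ elsewhere. By \eqref{core},
\begin{equation}\label{gamma}
\gamma_i=1+O(\tau+L^{-5})\quad\text{on }\R^3 .
\end{equation}
The constraints of the reduction are given by the vector $Z=Z_\xi=(Z_{i,k})$, $1\le i\le m$, $1\le k\le3$, where
\[
Z_{i,k}(\psi_iy)=\chi(\sqrt\delta\,|y|)\,z_k(y)\quad\text{in }B_i,\qquad Z_{i,k}=0\quad\text{outside }B_i .
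\]

\begin{lemma}\label{gauge}
We have $\int\bar\rho Z=O(\delta L)$. If $\rho$ is admissible at $\xi$, the matrix $\mathbb B_{(i,k),p}=\int\rho\,\partial_pZ_{i,k}$ satisfies
\[
\delta_i\,\mathbb B_{(i,k),p}=-\tfrac{3a}4\,\mathbf 1_{p=(i,k)}+o(1).
\]
In particular, $\mathbb B$ is invertible.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{core}, because $z_k$ is odd. For $p=(j,l)$ and fixed $x$, the point $y=\psi_i^{-1}(x)$ satisfies $\partial_py_n=-\delta_i^{-1}\mathbf 1_{i=j}\mathbf 1_{n=l}+O(|y|)$. By \eqref{gamma}, $\delta_i\mathbb B_{(i,k),p}$ therefore converges uniformly to $-\mathbf 1_{i=j}\int_{\R^3}q\,\partial_{y_l}z_k\,dy$. Now integrate by parts, using $\partial_{y_l}q=-3aqz_l$ and Lemma~\ref{model}.
\end{proof}

\section{Finite-dimensional reduction}\label{s3}

\subsection{The linear problem}

Let $S_\rho$ be the orthogonal complement in $L^2(\rho)$ of the functions $Z_{i,k}$, and let $\Pi_\rho$ be the orthogonal projection onto $S_\rho$.

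\begin{proposition}\label{linear}
Let $\rho$ be admissible at $\xi$. The operator $\Pi_\rho(I-T_\rho)$ on $S_\rho$ has exactly $m$ negative eigenvalues, and it has an inverse of norm at most $3L$. The map
\[
\Lambda_\rho(f,c)=\bigl(f-T_\rho f-c\cdot Z,\ \langle f,Z\rangle_\rho\bigr)
\]
is an isomorphism of $C(M)\times\R^{3m}$, and $\|\Lambda_\rho^{-1}\|\le CL^3$.
\end{proposition}

\begin{proof}
On $\mathsf H=L^2(M_0,\rho\,d\sigma)\oplus L^2(q)^m$ consider the model operator
\[
(T_0f)_0=0,\qquad (T_0f)_i=\mathscr Lf_i+\sum_jA_{ij}\mu_j,\qquad \mu_j=\int_{\R^3}f_jq\,dy .
\]
Let $\Pi_0$ be the orthogonal projection that removes $z_1,z_2,z_3$ from each of the last $m$ components. For $f$ in its range, write $f_i=\mu_i+\alpha_iz_0+f_i'$, with $f_i'$ orthogonal to $1,z_0,\dots,z_3$. We use $(I-\mathscr L)z_0=-1$, the spectral bound of Lemma~\ref{model}, and $A=6L\,I+O(1)$. They give
\begin{align*}
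\langle(I-T_0)f,f\rangle
&\ge\|f_0\|^2+\tfrac34\|f'\|^2-2\alpha\cdot\mu-6L|\mu|^2-C|\mu|\bigl(|\mu|+\|f'\|\bigr)\\
&\ge\|f_0\|^2+\tfrac12\|f'\|^2-2\alpha\cdot\mu-7L|\mu|^2 .
\end{align*}
On the subspace $\alpha=-7L\mu$, which has codimension $m$, the last two terms add up to $7L|\mu|^2=|\alpha|^2/(7L)$. There the form is at least $\|f\|^2/(2L)$. On the $m$-dimensional subspace $f_0=0$, $f_i=\mu_i$, we have $\langle T_0f,f\rangle\ge5L\|f\|^2$. By the min--max principle, the upper eigenvalues $\kappa_1\ge\kappa_2\ge\cdots$ of $\Pi_0T_0\Pi_0$ satisfy
\begin{equation}\label{gap}
\kappa_m\ge5L,\qquad \kappa_{m+1}\le1-\frac1{2L}.
\end{equation}

To compare $T_\rho$ with $T_0$, embed $L^2(\rho)$ isometrically in $\mathsf H$ by
\[
(\iota f)_0=f|_{M_0},\qquad (\iota f)_i=\sqrt{\gamma_i}\,f\circ\psi_i .
\]
For $i,j\ge1$, the $(i,j)$ block of $\iota T_\rho\iota^*$ has kernel $\sqrt{\gamma_i(y)\gamma_j(z)}\,\G(\psi_iy,\psi_jz)$. By \eqref{blow} and \eqref{gamma}, this differs from the corresponding kernel of $T_0$ by at most
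\[
C\bigl(L+\bigl|\log|y-z|\bigr|\bigr)\bigl(L^{-5}+\tau(y)+\tau(z)\bigr),
\]
which is $O(L^{-4})$ in $L^2(q\otimes q)$. The blocks involving $M_0$ have Hilbert--Schmidt norm $O(\delta^{3/2}L)$, by \eqref{Tbound}. Thus $\|\iota T_\rho\iota^*-T_0\|\le CL^{-4}$.

By \eqref{gamma}, $\iota Z_{i,k}$ lies within $O(L^{-5})$ of the vector with $z_k$ in the $i$th component and zero in the others. So the projection $\Pi$ onto the orthogonal complement of the $\iota Z_{i,k}$ satisfies $\|\Pi-\Pi_0\|\le CL^{-5}$. Since $\Pi\iota=\iota\Pi_\rho$ and $\|T_0\|\le CL$, we obtain
\[
\|\iota\,\Pi_\rho T_\rho\Pi_\rho\,\iota^*-\Pi_0T_0\Pi_0\|\le CL^{-4}.
\]
By \eqref{gap}, the operator $\Pi_\rho T_\rho\Pi_\rho$ has $m$ eigenvalues above $4L$, and the rest of its spectrum lies below $1-1/(3L)$. This proves the first assertion.

Now consider the equation $\Lambda_\rho(f,c)=(g,v)$ with $\|g\|_\infty+|v|\le1$. The Gram matrix of the $Z_{i,k}$ is $\frac14I+o(1)$. Hence $v$ determines $f^\parallel=f-\Pi_\rho f$, and $\|f^\parallel\|_\rho\le C$. The remaining component is determined by
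\[
\Pi_\rho(I-T_\rho)\Pi_\rho f=\Pi_\rho(g+T_\rho f^\parallel),
\]
so $\|f\|_\rho\le CL^2$ by \eqref{Tbound}. Then $c\cdot Z=f-T_\rho f-g$ determines $c$, with $|c|\le CL^3$. Finally, $f=g+T_\rho f+c\cdot Z$ is continuous, and $\|f\|_\infty\le CL^3$ by \eqref{Tbound}.
\end{proof}

\subsection{The nonlinear problem}

We look for a critical point of $I_\eps$ under the linear constraint $\int\rho Z=0$, that is, for a solution of
\begin{equation}\label{proj}
\log\frac\rho{\eps h}-\G\rho=c\cdot Z_\xi,\qquad \int\rho\,Z_\xi=0 .
\end{equation}

\begin{proposition}\label{nonlinear}
For each $\xi\in\mathcal O$, problem \eqref{proj} has exactly one solution $(\rho_\xi,c_\xi)$ with $\rho_\xi$ admissible at $\xi$. It is a $C^2$ function of $\xi$ with values in $C^2(M)\times\R^{3m}$. Writing $\rho_\xi=\bar\rho_\xi e^w$ and $\phi=G\rho_\xi-V_\xi$, we have
\begin{equation}\label{small}
\|w\|_\infty+|c_\xi|+\|\rho_\xi-\bar q\|_{L^1}+\|\phi\|_\infty+\|\phi\|_{H^{3/2}}\le C\delta L^5 .
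\end{equation}
\end{proposition}

\begin{proof}
For $\rho=\bar\rho e^w$, the system \eqref{proj} reads $N(w,c)=0$, where
\[
N(w,c)=\Bigl(w-\G(\bar\rho e^w-\bar q)-c\cdot Z,\ \int\bar\rho e^wZ\Bigr),\qquad DN(w,c)=\Lambda_\rho .
\]
Lemmas~\ref{approx} and~\ref{gauge} give
\[
\|N(0,0)\|\le C\delta L^2,\qquad \|\Lambda_\rho-\Lambda_{\bar\rho}\|\le CL\|w\|_\infty .
\]
On the set $\{\|w\|_\infty\le L^{-5}\}\times\R^{3m}$, consider the map $(w,c)\mapsto(w,c)-\Lambda_{\bar\rho}^{-1}N(w,c)$. It does not depend on $c$, its Lipschitz constant is at most $C/L$, and its value at the origin is $O(\delta L^5)$. So it is a contraction of that set into itself, and its unique fixed point is $O(\delta L^5)$.

The $L^1$ bound now follows from \eqref{residual}. The bounds for $\phi$ follow from
\[
\beta\phi=w-c\cdot Z,\qquad \|\phi\|_{H^{3/2}}^2\le C\langle\mathcal P\phi,\phi\rangle=C\int(\rho_\xi-\bar q)\phi .
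\]

For fixed $\eps$, the map $N$ is $C^2$ in $(\xi,w,c)$, and $\Lambda_{\rho_\xi}$ is invertible. The implicit function theorem gives $C^2$ dependence in $C(M)\times\R^{3m}$. The identity $\rho_\xi=\eps h\exp(\G\rho_\xi+c_\xi\cdot Z_\xi)$ improves $C(M)$ to $C^2(M)$.
\end{proof}

\subsection{The reduced free energy}

Set $\K_\eps(\xi)=I_\eps(\rho_\xi)$. Differentiating the constraint in \eqref{proj} gives $\int Z_{i,k}\,\partial_p\rho_\xi=-\mathbb B_{(i,k),p}$. Hence
\begin{equation}\label{grad}
\partial_p\K_\eps=\int(c_\xi\cdot Z)\,\partial_p\rho_\xi=-\sum_{i,k}(c_\xi)_{i,k}\,\mathbb B_{(i,k),p}.
\end{equation}
By Lemma~\ref{gauge},
\begin{equation}\label{natural}
\nabla\K_\eps(\xi)=0\quad\Longleftrightarrow\quad c_\xi=0\quad\Longleftrightarrow\quad
\rho_\xi\text{ solves \eqref{dens}}.
\end{equation}

\begin{proposition}\label{energy}
For some constant $C_\eps$ independent of $\xi$,
\[
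\|\K_\eps-C_\eps+\beta\F_m\|_{C^2(\mathcal O)}\le C\delta L^6 .
\]
\end{proposition}

\begin{proof}
By \eqref{proj}, $\K_\eps=\frac12\int\rho_\xi\log\frac{\rho_\xi}{\eps h}-\int\rho_\xi$. Lemma~\ref{approx} and \eqref{small} therefore give
\[
\K_\eps=\frac m2\int_{\R^3}q\log q\,dy-m-\frac12\sum_ib_i+O(\delta L^6).
\]
By \eqref{balance}, this is the required estimate for the values.

To estimate the derivatives at a point $\xi^0$, we move the density back to $\xi^0$. Let $\xi$ be near $\xi^0$. In normal coordinates at $\xi_i^0$, put
\[
\Phi_\xi(x)=x+\chi(|x|)\bigl(\psi_{i,\xi}\circ\psi_{i,\xi^0}^{-1}(x)-x\bigr),
\]
and let $\Phi_\xi$ be the identity away from these charts. This is a diffeomorphism of $M$, with $\Phi_{\xi^0}=\mathrm{id}$ and $Z_\xi\circ\Phi_\xi=Z_{\xi^0}$. It depends smoothly on the $\xi_i$ and on the ratios $\lambda_i=\delta_i(\xi)/\delta_i(\xi^0)$, which are $C^3$ in $\xi$ and independent of $\eps$. It maps $\xi_i^0$ to $\xi_i$, and its differential there is $\lambda_i$ times an isometry. With $j_\xi$ its Jacobian, define
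\[
\tilde\rho=(\rho_\xi\circ\Phi_\xi)j_\xi,\qquad
\ell_\xi=\log\bigl(\eps(h\circ\Phi_\xi)j_\xi\bigr),\qquad
\G_\xi(x,y)=\G(\Phi_\xi x,\Phi_\xi y).
\]
Let $\partial$ be a $\xi$-derivative of order one or two. Note that $\ell_\xi(\xi_i^0)-b_i(\xi)$ does not depend on $\xi$. We use Lemma~\ref{kernel}(ii) when $i=j$, and the smoothness of $\G$ off the diagonal when $i\ne j$. For all $i,j$ and all distinct $x,y\in M$, we get
\begin{equation}\label{moved}
\partial\ell_\xi(x)=\partial b_i+O\bigl(d(x,\xi_i^0)\bigr),\qquad
\partial\G_\xi(x,y)=\partial A_{ij}+O\bigl(\omega(d(x,\xi_i^0)+d(y,\xi_j^0))\bigr).
\end{equation}

A change of variables turns the energy and the system \eqref{proj} into
\begin{gather}
\K_\eps(\xi)=\int\tilde\rho\,(\log\tilde\rho-1-\ell_\xi)-\frac12\int\tilde\rho\,\G_\xi\tilde\rho,\notag\\
\log\tilde\rho-\ell_\xi-\G_\xi\tilde\rho=c_\xi\cdot Z_{\xi^0},\qquad \int\tilde\rho\,Z_{\xi^0}=0 .\label{pulled}
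\end{gather}
The constraint no longer depends on $\xi$. So the terms containing $\partial_p\tilde\rho$ cancel in the first derivative of $\K_\eps$, and we find
\begin{align}
\partial_p\K_\eps&=-\int\tilde\rho\,\partial_p\ell_\xi-\frac12\int\tilde\rho\,(\partial_p\G_\xi)\tilde\rho,\label{first}\\
\partial_{p'}\partial_p\K_\eps&=-\int\tilde\rho\,\partial_{p'}\partial_p\ell_\xi
-\frac12\int\tilde\rho\,(\partial_{p'}\partial_p\G_\xi)\tilde\rho-\int g_p\,\partial_{p'}\tilde\rho,\label{second}
\end{align}
where $g_p=\partial_p\ell_\xi+(\partial_p\G_\xi)\tilde\rho$.

We evaluate these at $\xi=\xi^0$, where $\tilde\rho=\rho:=\rho_{\xi^0}$. By Lemma~\ref{approx} and \eqref{small},
\[
\int_{B_i}\rho=1+O(\delta L^5),\qquad \int_{M_0}\rho=O(\delta^3),\qquad
\int_{B_i}\omega(d(\cdot,\xi_i^0))^2\rho\le C\delta^2L^2 .
\]
By \eqref{moved} and \eqref{balance}, the first two terms in each of \eqref{first} and \eqref{second} therefore add up to
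\[
-\partial\Bigl(\sum_ib_i+\frac12\sum_{i,j}A_{ij}\Bigr)+O(\delta L^5)=-\beta\,\partial\F_m+O(\delta L^5).
\]

For the last term in \eqref{second}, observe that $g_p$ is bounded, and that on $B_i$
\[
g_p=\partial_p\Bigl(b_i+\sum_jA_{ij}\Bigr)+O\bigl(\omega(d(\cdot,\xi_i^0))+\delta L^5\bigr).
\]
The leading term vanishes by \eqref{balance}, so $\|g_p\|_\rho\le C\delta L^5$. Differentiating \eqref{pulled}, we see that $f_p=\partial_p\log\tilde\rho$ lies in $S_\rho$ and satisfies $\Pi_\rho(I-T_\rho)f_p=\Pi_\rho g_p$. Proposition~\ref{linear} gives $\|f_p\|_\rho\le C\delta L^6$. The last term in \eqref{second} is thus $-\langle g_p,f_{p'}\rangle_\rho=O(\delta^2L^{11})$.
\end{proof}

\section{Existence of concentrating solutions}\label{s4}

\begin{proof}[Proof of Theorem~\ref{exist}]
Let $D$ be the open set associated with $K$, and take $\mathcal O\supset\overline D$. By Proposition~\ref{energy}, the functions $(C_\eps-\K_\eps)/\beta$ converge to $\F_m$ in $C^1(\overline D)$. So $\K_\eps$ has a critical point $\xi_\eps\in D$. Every limit point of $\xi_\eps$ is a critical point of $\F_m$ in $\overline D$, and hence lies in $K$.

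By \eqref{natural}, $u_\eps=\mathcal EG\rho_{\xi_\eps}$ solves \eqref{pb}, and $\eps he^{\beta u_\eps}=\rho_{\xi_\eps}$. The bound for $\phi_\eps$ is part of \eqref{small}. The $L^1$ bound in \eqref{small} gives the convergence of the measures, since $q_i\,d\sigma$ is a probability measure concentrating at $\xi_i$. Finally, $\nabla\F_m$ has local degree $\pm1$ at a nondegenerate critical point, so such a point is $C^1$-stable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{minimum}]
By \eqref{split}, $G$ is bounded below and tends to $+\infty$ at the diagonal. Hence $\F_m$ has a minimum, and the set $\Sigma=\{\F_m\le\min\F_m+1\}$ is compact in $\mathcal M_m$. Take $\mathcal O\supset\Sigma$, and let $\xi_\eps$ be a maximum point of $\K_\eps$ on $\Sigma$. Proposition~\ref{energy} gives $\F_m(\xi_\eps)\to\min\F_m$. So $\xi_\eps$ is interior to $\Sigma$ and is critical for $\K_\eps$. We conclude as in the previous proof.
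\end{proof}

\section{Qualitative properties}\label{s5}

Let $\xi^*$ be a nondegenerate critical point of $\F_m$. Choose a coordinate ball $\mathcal U\Subset\mathcal O$ about $\xi^*$ on which $\|D^2\F_m(\xi^*)^{-1}D^2\F_m-I\|\le\frac14$. By Proposition~\ref{energy}, the same bound holds with $\frac12$ in place of $\frac14$ when the second factor is replaced by $-D^2\K_\eps/\beta$. The coordinate gradient of $\K_\eps$ is then injective on $\mathcal U$. Thus $\xi_\eps$ is the only critical point of $\K_\eps$ in $\mathcal U$, and
\begin{equation}\label{hess}
D^2\K_\eps(\xi_\eps)\longrightarrow-\beta D^2\F_m(\xi^*).
\end{equation}
Let $\Omega_\star\Subset\mathcal U$ be any neighborhood of $\xi^*$.

\subsection{Local uniqueness}

\begin{proof}[Proof of Theorem~\ref{unique}: uniqueness]
The solution $u_\eps$ satisfies \eqref{class}, by \eqref{small}. Let $\tilde u$ be any solution satisfying \eqref{class}. Then $\rho=\eps he^{\beta\tilde u}$ is a continuous solution of \eqref{dens}. We look for a configuration $\eta$ at which
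\[
F(\eta)=\int\rho\,Z_\eta
\]
vanishes.

Work in normal coordinates at $\xi$, on the ball $|\eta-\xi|\le\delta L^{-13/2}$. There \eqref{residual} gives $\|\tilde u-V_\eta\|_\infty\le CL^{-11/2}$, so $\rho$ is admissible at every point $\eta$ of the ball. By Lemma~\ref{gauge},
\[
|F(\xi)|\le CL^{-7},\qquad \|DF(\xi)^{-1}\|\le C\delta,\qquad DF(\xi)^{-1}DF(\eta)=I+o(1).
\]
Hence $\eta\mapsto\eta-DF(\xi)^{-1}F(\eta)$ is a contraction of the ball into itself. At its fixed point $\eta\in\mathcal U$, the pair $(\rho,0)$ solves \eqref{proj}. Proposition~\ref{nonlinear} gives $\rho=\rho_\eta$ and $c_\eta=0$. By \eqref{natural}, $\eta$ is critical for $\K_\eps$, so $\eta=\xi_\eps$. Therefore $\tilde u=\mathcal EG\rho=u_\eps$.
\end{proof}

\subsection{Nondegeneracy and the Morse index}

\begin{proof}[Proof of Theorem~\ref{morse} and of the nondegeneracy in Theorem~\ref{unique}]
Put $\rho=\rho_{\xi_\eps}$, and define the compact operator $\Gamma:\mathcal H\to L^2(\rho)$ by $\Gamma\varphi=\sqrt\beta\,\varphi|_M$. Then $J_\eps''(u_\eps)=I-\Gamma^*\Gamma$, and the kernel of this operator consists of the weak solutions of the linearized problem. By \eqref{green}, $\Gamma^*f=\sqrt\beta\,\mathcal EG(\rho f)$, so $\Gamma\Gamma^*=T_\rho$. The operators $\Gamma^*\Gamma$ and $\Gamma\Gamma^*$ have the same nonzero eigenvalues, with the same multiplicities; this is the Birman--Schwinger principle. Hence the index and nullity of $u_\eps$ are those of the form
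\[
\mathcal D(f,g)=\langle(I-T_\rho)f,g\rangle_\rho\quad\text{on }L^2(\rho).
\]

Let $t_p=\partial_p\log\rho_\xi$ at $\xi=\xi_\eps$. We differentiate \eqref{proj} and \eqref{grad}, and use $c_{\xi_\eps}=0$. This gives
\[
(I-T_\rho)t_p=\partial_pc_\xi\cdot Z,\qquad
\langle t_p,Z_{i,k}\rangle_\rho=-\mathbb B_{(i,k),p},\qquad
\mathcal D(t_{p'},t_p)=\partial_{p'}\partial_p\K_\eps(\xi_\eps).
\]
Since $\mathbb B$ is invertible, the second identity shows that the $t_p$ are independent and that
\[
L^2(\rho)=S_\rho\oplus\operatorname{span}\{t_p\}.
\]
The first identity shows that this sum is $\mathcal D$-orthogonal. On $S_\rho$, the form $\mathcal D$ is nondegenerate of index $m$, by Proposition~\ref{linear}. On the second summand its matrix is $D^2\K_\eps(\xi_\eps)$, which by \eqref{hess} is nondegenerate and has the index of $-D^2\F_m(\xi^*)$. So $u_\eps$ is nondegenerate, with Morse index $m+\ind(-D^2\F_m(\xi^*))$. The second expression for the index follows from $\dim\mathcal M_m=3m$.
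\end{proof}

\end{document}
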